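# A classification-free proof of Nagy's structure theorem for nearly Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Up to a finite cover, a complete strict nearly Kähler manifold is a product of homogeneous spaces, twistor spaces and six-manifolds. We give a short proof of this theorem of Nagy that uses neither Berger's list nor the Cleyton–Swann theorem. We also prove, without curvature, Nagy's formula for the derivative of a totally skew-symmetric Nijenhuis tensor.

## 1. Introduction

The paper [N3] has two headline results, its Theorems 1.1 and 1.2. We prove both. Manifolds are connected, and $\nabla$ denotes the Levi-Civita connection.

An almost Hermitian manifold $(M,g,J)$ is of class $\mathcal G_1$ if it has a Hermitian connection $D=\nabla+\frac12T$ whose torsion $T$ is a 3-form. Such a connection is unique [FI]. Let $\psi$ be the $(3,0)$-part of $T$. The form $\tau=\psi+\bar\psi$ is $-\frac14$ times the Nijenhuis form; it is called $\psi^-$ in [N3, §3].

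**Theorem A.** *On a manifold of class $\mathcal G_1$, for every tangent vector $X$,*
$$D_X\tau=-\tfrac12\,(X\lrcorner\, dT)^{(3,0)+(0,3)}.$$

The manifold is *nearly Kähler* if $(\nabla_XJ)X=0$ for all $X$. It is *strict* if moreover $\nabla_XJ\ne0$ for all $X\neq0$.

**Theorem B.** *A complete strict nearly Kähler manifold has finite fundamental group. Its universal cover is a product of strict nearly Kähler manifolds, each of which is*

1. *homogeneous, or*
2. *the twistor space of a positive quaternionic Kähler manifold, with its canonical nearly Kähler structure, or*
3. *six-dimensional.*

### Previous proofs

Theorem B was proved in [N2] and reorganised in [N3]. I know of no other complete proof.

When the holonomy of $D$ is irreducible, that proof invokes the Cleyton–Swann theorem [CS], which rests on the classification of Riemannian holonomies. In the reducible case it performs several successive splittings and constructs a fibration with Hermitian symmetric fibres. It then reduces to an irreducible base and fibre, analyses the eigenvalues of the Chern form, and goes through Berger's list for the base. Later papers [CMS, St, MS] streamline and generalise the construction of the fibration, and [MS] completes and extends [CS].

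Theorem A is proved in [N3] by comparing the curvatures of $D$ and $\nabla$, rewriting the Bianchi identity in terms of $dT$, and projecting onto a type.

### What is new

The main contribution is a direct proof of the pointwise dichotomy in Proposition 4. It replaces both uses of the holonomy classification and the whole reduction procedure just described.

The derivative of the curvature of $D$ lies in the first prolongation of the stabiliser of $\psi$. If this prolongation vanishes, the manifold is homogeneous. Otherwise we find either a rank-one element of the stabiliser, which forces dimension six, or an invariant complex line, which gives the twistor fibration. The homogeneous factors never have to be analysed, so we do not sort them into the four types of [N2]. That subdivision is not part of the theorem in [N3].

The known proof of Theorem A is already short. Ours needs only Cartan's formula and the Jacobi identity, with no curvature and no terms quadratic in the torsion.

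Only textbook results are assumed:

- in geometry, the theorems of Myers, de Rham and Ambrose–Singer, Reeb stability, and O'Neill's formulas;
- in algebra, Schur's lemma, Cartan's criterion, and the Nullstellensatz.

Lemmas 1–3 and Proposition 5 are known. They are credited and proved below.

### Conventions

We write $T(X,Y,Z)=g(T(X,Y),Z)$, $T_X=T(X,\cdot)$ and $R(X,Y)=[D_X,D_Y]-D_{[X,Y]}$. The symbol $\mathfrak S$ denotes a cyclic sum.

Tensors are extended complex-multilinearly. We put $W=T^{1,0}M$, and $x,y,z,t$ denote vectors in $W$. Thus $g(x,y)=0$, while $\langle x,y\rangle=g(x,\bar y)$ is a Hermitian product. We use the same Hermitian product on $\overline W$.

## 2. Proof of Theorem A

Since $D$ preserves the isotropic bundle $W$, sections of $W$ satisfy
$$\psi(x,y,z)=-g([x,y],z).\tag{1}$$
With the convention of [N3], $N_J(x,y)=4[x,y]^{0,1}$. So (1) shows that the Nijenhuis form is $-4\tau$.

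Fix a nonzero real vector at a point $p$. Extend it to a vector field $X$, choosing the first derivatives so that the endomorphism field
$$FY:=D_XY-[X,Y]=\nabla_YX+\tfrac12T(X,Y)$$
vanishes at $p$. Then $\mathcal L_X=D_X$ on all tensors at $p$. The 2-form
$$\phi(Y,Z)=g(FY,Z)-g(FZ,Y)$$
equals $dX^\flat+X\lrcorner T$. By Cartan's formula,
$$d\phi=D_XT-X\lrcorner\,dT\quad\text{at }p.\tag{2}$$

Extend $x,y,z\in W_p$ to local sections of $W$ that are $D$-parallel along the integral curves of $X$. Then $Fx=-[X,x]$, and likewise for $y$ and $z$. Using $F_p=0$, the Jacobi identity and (1), we get at $p$
$$\begin{aligned}
d\phi(x,y,z)&=\mathfrak S\;x\big(\phi(y,z)\big)=\mathfrak S\;g\big([x,Fy]+[Fx,y],z\big)\\
&=-\mathfrak S\;g\big([X,[x,y]],z\big)=-\mathfrak S\;X\big(g([x,y],z)\big)=3(D_X\psi)(x,y,z).
\end{aligned}$$
Comparison with (2) gives $2(D_X\psi)(x,y,z)=-dT(X,x,y,z)$. This equation and its conjugate are the theorem. ∎

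## 3. Nearly Kähler identities

From now on $M$ is strict nearly Kähler. Then $T_X=-J\nabla_XJ$ defines a 3-form, $D=\nabla+\frac12T$ is Hermitian, and
$$T_{JX}=T_XJ=-JT_X.$$
Thus $T=\psi+\bar\psi$, $T(W,W)\subset\overline W$ and $T(W,\overline W)=0$. Strictness says that $\psi$ is *nondegenerate*: $x\lrcorner\psi\neq0$ for $x\neq0$.

**Lemma 1** (Kirichenko [K], Gray [G]). *We have $DT=0$, $R(W,W)=0$, and*
$$R(x,\bar y)z-R(z,\bar y)x=T_{\bar y}T_xz.\tag{3}$$

*Proof.* The form $\omega=g(J\cdot,\cdot)$ is $D$-parallel, so
$$d\omega=\mathfrak S\,\omega(T(\cdot,\cdot),\cdot)=-3i(\psi-\bar\psi).$$
Hence $d\psi=d\bar\psi$. The left side has types $(4,0),(3,1),(2,2)$, and the right side has the conjugate types. So $dT$ has type $(2,2)$, and Theorem A gives $DT=0$.

The first Bianchi identity now reads $\mathfrak S\,R(X,Y)Z=\mathfrak S\,T(T(X,Y),Z)$. Apply it to $x,\bar y,z$. Its $W$-component is (3). Its $\overline W$-component is $R(z,x)\bar y=0$. Since $R(z,x)$ is skew and preserves $W$, it follows that $R(z,x)=0$. ∎

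**Lemma 2** (Nagy [N1]). *The Ricci curvature of $g$ has a positive lower bound.*

*Proof.* In a real orthonormal frame $(\epsilon_a)$, put
$$SX=\sum_aR(X,\epsilon_a)\epsilon_a,\qquad r=-\sum_aT_{\epsilon_a}^2.$$
The operator $r$ is $D$-parallel and positive definite. Since $DT=0$, the Riemannian curvature is $R(X,Y)+\frac14[T_X,T_Y]-\frac12T_{T(X,Y)}$. Contracting gives $\mathrm{Ric}=S+\frac14r$. In particular $S$ is symmetric, and it suffices to prove $S>0$.

Both $S$ and $r$ preserve $W$. In a unitary basis $(e_i)$ of $W$,
$$Sx=\sum_iR(x,\bar e_i)e_i,\qquad \langle rz,t\rangle=\sum_{i,k}\psi(e_i,e_k,z)\overline{\psi(e_i,e_k,t)}.$$
Since $R(x,\bar y)^*=R(y,\bar x)$, conjugating (3) gives
$$\langle R(x,\bar e_i)y,e_k\rangle-\langle R(x,\bar e_k)y,e_i\rangle=-\sum_l\psi(x,y,e_l)\overline{\psi(e_i,e_k,e_l)}.$$
Multiply by $\frac12\psi(e_i,e_k,z)$ and sum over $i,k$:
$$\sum_i\psi(e_i,R(x,\bar e_i)y,z)=-\tfrac12\psi(x,y,rz).$$
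Therefore the identity $\sum_i(R(x,\bar e_i)\cdot\psi)(e_i,y,z)=0$ becomes
$$2\psi(Sx,y,z)=\psi(x,ry,z)+\psi(x,y,rz).$$

Let $Sx=sx$ with $x\neq0$. By nondegeneracy there are eigenvectors $y,z$ of $r$ with $\psi(x,y,z)\ne0$. Then $s$ is the mean of their eigenvalues, so $s>0$. ∎

## 4. The algebraic dichotomy

In this section $W$ denotes one fibre. The *first prolongation* $\mathfrak g^{(1)}$ of a complex Lie algebra $\mathfrak g\subset\operatorname{End}W$ is the space of symmetric bilinear maps $B:W\times W\to W$ such that $B_x:=B(x,\cdot)\in\mathfrak g$ for all $x$. It is a $\mathfrak g$-module under $(A\cdot B)_x=[A,B_x]-B_{Ax}$.

The next lemma is classical. Its proof combines the rank-one criterion of Guillemin, Quillen and Sternberg [GQS] with a Killing form argument in the manner of Kobayashi and Nagano [KNa].

**Lemma 3.** *If $\mathfrak g$ is semisimple and contains no operator of rank one, then $\mathfrak g^{(1)}=0$.*

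*Proof.* The polynomial vector fields $\xi:W\to W$ whose Jacobian lies in $\mathfrak g$ at every point form a graded Lie algebra $\mathfrak L=\bigoplus_{k\ge-1}\mathfrak L_k$. Here $\mathfrak L_k$ consists of the fields homogeneous of degree $k+1$. Thus $\mathfrak L_{-1}=W$, $\mathfrak L_0\cong\mathfrak g$ and $\mathfrak L_1\cong\mathfrak g^{(1)}$.

We first show that $\dim\mathfrak L<\infty$. The defining condition is a constant-coefficient system $P(\partial)\xi=0$, where
$$P(\alpha)v=v\otimes\alpha \bmod\mathfrak g\qquad(\alpha\in W^*,\ v\in W).$$
By hypothesis $P(\alpha)$ is injective for $\alpha\ne0$, so its maximal minors have no common zero except $0$. By the Nullstellensatz, the ideal they generate contains a power of each coordinate. By Cramer's rule, each maximal minor $m$ satisfies $m(\partial)\xi=0$. So there is an integer $d$ with $\partial_i^d\xi=0$ for all $i$ and all $\xi\in\mathfrak L$. This bounds the degree of $\xi$.

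Let $K$ be the Killing form of $\mathfrak L$, and let $E$ act on $\mathfrak L_k$ as multiplication by $k$. For $\xi\in\mathfrak L_1$ and $v\in\mathfrak L_{-1}$ we have $[E,\operatorname{ad}\xi]=\operatorname{ad}\xi$, so
$$K(\xi,v)=\operatorname{tr}\big(E\operatorname{ad}[\xi,v]\big)=\sum_kk\operatorname{tr}\big(\operatorname{ad}[\xi,v]|_{\mathfrak L_k}\big)=0.$$
The last equality holds because $[\xi,v]\in\mathfrak L_0=[\mathfrak L_0,\mathfrak L_0]$.

Hence $K([\xi,v],\eta)=K(\xi,[v,\eta])=0$ for all $\eta\in\mathfrak L_0$. But $K|_{\mathfrak L_0}$ is the trace form of a faithful representation of a semisimple algebra, so it is nondegenerate by Cartan's criterion. Thus $[\xi,v]=0$ for all $v$, which means $\xi=0$. ∎

From now on, let
$$\mathfrak g=\{A\in\operatorname{End}W:\ A\cdot\psi=A^*\cdot\psi=0\}.$$
This is the complexification of the stabiliser of $\psi$ in $\mathfrak u(W)$. It is reductive, and orthogonal complements of $\mathfrak g$-invariant subspaces are invariant. It contains the holonomy algebra of $D$ and all the operators $R(x,\bar y)$.

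Say that $\psi$ *splits* if $W=W'\oplus W''$ orthogonally, with both summands nonzero and $\psi(W',W'',\cdot)=0$.

**Proposition 4.** *Suppose that $\psi$ does not split and that $\mathfrak g^{(1)}\ne0$. Then either $\dim_{\mathbb C}W=3$, or there are a $\mathfrak g$-invariant line $L=\mathbb Cw$, with $|w|=1$, and a number $\lambda>0$ such that, for $H=L^\perp$,*
$$\psi|_H=0,\qquad T_{\bar w}T_w|_H=-\lambda\,\mathrm{Id},\qquad R(w,\bar w)w=2\lambda w.\tag{4}$$

*Proof.* **Step 1: an irreducible block.** Let $\mathcal B\subset\mathfrak g$ be the set of all $B_x$ and $B_x^*$, for $B\in\mathfrak g^{(1)}$ and $x\in W$. Decompose $W$ orthogonally into $\mathcal B$-irreducible subspaces. For each summand $U$, the symmetry of $B$ gives
$$B(U,U^\perp)\subset U\cap U^\perp=0.\tag{5}$$
So we can choose a summand $U$ on which some $B$ is nonzero.

Let $U_0\subset U$ be the span of all $B(a,b)$ with $B\in\mathfrak g^{(1)}$ and $a,b\in U$. For $A\in\mathfrak g$, (5) gives
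$$A\,B(a,b)=(A\cdot B)(a,b)+B(Aa,b)+B(a,Ab)\in U_0.$$
Thus $U_0$ is nonzero and $\mathfrak g$-invariant. Since $\mathcal B\subset\mathfrak g$, we have $U_0=U$. In particular $U$ is $\mathfrak g$-invariant.

**Step 2: if $U=W$, then $\dim W=3$.** In this case $\mathfrak g$ acts irreducibly, so its centre consists of scalars. No nonzero scalar annihilates $\psi$, so $\mathfrak g$ is semisimple.

By Lemma 3, $\mathfrak g$ contains an operator $u\otimes v^*$, where $u,v$ are unit vectors and $v^*=\langle\cdot,v\rangle$. This operator is traceless, so $u\perp v$. Both it and its adjoint annihilate $\psi$:
$$v^*\wedge(u\lrcorner\psi)=0=u^*\wedge(v\lrcorner\psi).$$
Since $u\lrcorner\psi\neq0$, it follows that
$$\psi=c\,u^*\wedge v^*\wedge w^*+\psi',\qquad u\lrcorner\psi'=v\lrcorner\psi'=0,$$
with $c\ne0$ and $u,v,w$ orthonormal.

By Schur's lemma, the invariant Hermitian form $|x\lrcorner\psi|^2$ is constant on unit vectors. But
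$$|w\lrcorner\psi|^2=|u\lrcorner\psi|^2+|w\lrcorner\psi'|^2,$$
so $w\lrcorner\psi'=0$. As $\psi$ does not split, $W=\operatorname{span}(u,v,w)$.

**Step 3: if $U\ne W$, there is an invariant line.** Let $\mathcal B_U$ consist of the operators $B_a$ and $B_a^*$ with $a\in U$. By (5), these vanish on $U^\perp$ and act irreducibly on $U$. They annihilate $\psi$, and their images span $U$. Therefore
$$\psi(U,U^\perp,U^\perp)=0.$$
Since $\psi$ does not split, the $\mathfrak g$-equivariant map
$$\sigma:U^\perp\to\Lambda^2U^*,\qquad z\mapsto(z\lrcorner\psi)|_U,$$
is nonzero.

Each $\sigma(z)$ is annihilated by $\mathcal B_U$, because $\mathcal B_U$ annihilates both $z$ and $\psi$. By Schur's lemma, an irreducible complex representation has at most one invariant bilinear form up to scale. So $\sigma$ has rank one. The orthogonal complement of $\ker\sigma$ in $U^\perp$ is a $\mathfrak g$-invariant line $L=\mathbb Cw$, with $|w|=1$.

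**Step 4: an invariant line satisfies (4).** The Hermitian operator $C=R(w,\bar w)$ belongs to $\mathfrak g$. So it preserves $H=L^\perp$, and $Cw=\kappa w$ for some real $\kappa$.

Define the antilinear map $j:H\to H$ by $jz=\overline{T_wz}$. It is nonzero by nondegeneracy, and it satisfies
$$j^2=T_{\bar w}T_w,\qquad \psi(w,z,jz)=|jz|^2=-\langle j^2z,z\rangle.$$
For $z\in H$, (3) reads $Cz-R(z,\bar w)w=j^2z$. The term $R(z,\bar w)w$ lies in $L$ and the other two lie in $H$. Hence $C=j^2$ on $H$.

So $C|_H$ is nonzero and negative semidefinite. Suppose $Cz=-\lambda z$ with $0\ne z\in H$ and $\lambda>0$. Then $jz\neq0$ and $Cjz=-\lambda jz$. Evaluating $C\cdot\psi=0$ on $(w,z,jz)$ gives $\kappa=2\lambda$.

Thus the eigenvalues of $C$ are $2\lambda$ on $L$, and $-\lambda$ and possibly $0$ on $H$. The form $\psi$ vanishes on three eigenvectors unless their eigenvalues sum to zero. The only such triples are $(2\lambda,-\lambda,-\lambda)$ and $(0,0,0)$. A nonzero kernel of $C$ would therefore split $\psi$. So $\ker C=0$, and (4) follows. ∎

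The vanishing (5) is the analogue of the block decomposition of curvature tensors in [CS, §4]. The argument for $\psi(U,U^\perp,U^\perp)=0$ comes from [CMS, §3].

## 5. Recognising the twistor space

Let $(N^{4k},h,Q)$, $k\geq2$, be quaternionic Kähler. Thus $Q\subset\mathfrak{so}(TN)$ is a parallel subbundle, locally spanned by anticommuting almost complex structures $I_1$, $I_2$ and $I_1I_2$. The manifold is *positive* if it is complete with positive scalar curvature.

Norm $Q$ by $q^2=-|q|^2\,\mathrm{Id}$. The twistor space $\mathcal Z$ is the unit sphere bundle of $Q$. The Levi-Civita connection splits $T_I\mathcal Z=TN\oplus I^\perp$. Put
$$J_{\mathcal Z}(Y,q)=(IY,-Iq),\qquad g_s=h\oplus s|\cdot|^2\quad(s>0).$$
The canonical nearly Kähler structure is $(g_s,J_{\mathcal Z})$, for the value of $s$ that makes it nearly Kähler [ES, N1].

The following proposition is due to Belgun and Moroianu [BM] in dimension six and to Nagy [N1] in general. The quaternionic structure in the proof is the one used by Stecker [St].

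**Proposition 5.** *Let $M$ be compact and simply connected, with $\dim M>6$. Suppose that at some point there is a $\mathfrak g$-invariant line satisfying (4). Then $M$ is the twistor space of a positive quaternionic Kähler manifold, with its canonical nearly Kähler structure.*

*Proof.* Rescale $g$ so that $\lambda=2$. The holonomy group is connected, so $L\oplus H$ defines a $D$-parallel, $J$-invariant splitting $TM=\mathcal V\oplus\mathcal H$ with $\mathcal V$ of rank two. By (4),
$$T(\mathcal V,\mathcal V)=0,\qquad T(\mathcal V,\mathcal H)\subset\mathcal H,\qquad T(\mathcal H,\mathcal H)\subset\mathcal V,$$
and $T_V^2=-|V|^2$ on $\mathcal H$ for $V\in\mathcal V$.

*The fibration.* The connections $D$ and $\nabla$ agree on pairs of sections of $\mathcal V$. So $\mathcal V$ is integrable, with totally geodesic leaves. These are complete oriented surfaces of curvature $\langle R(w,\bar w)w,w\rangle=4$, hence spheres. By Reeb stability, a foliation with compact simply connected leaves is a fibre bundle $\pi:M\to N$ over a manifold.

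Identify $\mathcal H$ with $\pi^*TN$. If $Y$ is the horizontal lift of a vector field on $N$ and $V$ is vertical, then $[V,Y]$ and $D_YV$ are vertical. Hence
$$D_VY=T_VY.\tag{6}$$
Since $T_V$ is skew, $g|_{\mathcal H}$ descends to a metric $h$ on $N$. The pull-back of its Levi-Civita connection to $\mathcal H$ is
$$\widehat\nabla_X=D_X-T_{X^{\mathcal V}}.\tag{7}$$
For vertical $X$ this is (6). For horizontal $X$ it follows from O'Neill's formula $\widehat\nabla_XY=(\nabla_XY)^{\mathcal H}$ and from $T(\mathcal H,\mathcal H)\subset\mathcal V$.

*The base.* Put $I=J|_{\mathcal H}$. For a unit vertical vector $V$, the operators $I$, $T_V$ and $T_{JV}=T_VI$ are anticommuting complex structures on $\mathcal H$. They span a $D$-parallel bundle $\widehat Q$ that is closed under commutators. By (7), $\widehat Q$ is also $\widehat\nabla$-parallel. As $\widehat\nabla$ is trivial along the fibres, $\widehat Q=\pi^*Q$ for a parallel quaternionic structure $Q$ on $N$.

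The fibres are totally geodesic, so O'Neill's formula [B, 9.36] gives $\mathrm{Ric}^h\ge\mathrm{Ric}^g|_{\mathcal H}$. By Lemma 2, the compact manifold $N$ is positive.

*The isomorphism.* The section $I$ of $\pi^*Q$ is a map $f:M\to\mathcal Z$ over $N$. By (7) and $DI=0$,
$$df(X)=\big(d\pi(X),\widehat\nabla_XI\big)=\big(d\pi(X),\,2IT_{X^{\mathcal V}}\big).$$
We have $|2IT_V|=2|V|$ and $T_{JV}=-IT_V$. Hence $f^*g_{1/4}=g$ and $df\circ J=J_{\mathcal Z}\circ df$. On each fibre $f$ is a covering $S^2\to S^2$, so $f$ is a diffeomorphism.

Finally, no other $g_s$ is nearly Kähler. Skew-symmetry of the Nijenhuis form requires $g_s(N_J(Y,Y'),V)=g_s(N_J(Y',V),Y)$ for horizontal $Y,Y'$ and vertical $V$. The left side is proportional to $s$ and not identically zero, while the right side is independent of $s$. ∎

## 6. Proof of Theorem B

By Lemma 2 and Myers' theorem, the universal cover is compact and the fundamental group is finite. So assume that $M$ is compact and simply connected. Fix a point, and argue by induction on the dimension. There are three cases.

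**Case 1: $\psi$ splits along $W'\oplus W''$.** For $A\in\mathfrak g$, $x\in W'$ and $y,z\in W''$,
$$\psi(Ax,y,z)=-\psi(x,Ay,z)-\psi(x,y,Az)=0.$$
By nondegeneracy $Ax\in W'$. So the splitting is $\mathfrak g$-invariant and extends to a $D$-parallel splitting of $TM$.

Since $T$ has no mixed components, this splitting is also $\nabla$-parallel. By de Rham's theorem $M$ is a Riemannian product. The formula $\nabla_XJ=JT_X$ shows that $J$ is a product too, and that both factors are strict nearly Kähler. The induction hypothesis applies to them.

**Case 2: $\mathfrak g^{(1)}=0$.** As in [CS], we differentiate the Bianchi identity. The algebras $\mathfrak g$ form a parallel subbundle of $\operatorname{End}W$. It contains the values of $R$, hence also those of $D_XR$. The right side of (3) is a parallel tensor. So for fixed $X$ and $y$, the map
$$(x,z)\longmapsto(D_XR)(x,\bar y)z$$
is symmetric and belongs to $\mathfrak g^{(1)}$. By parallel transport, $\mathfrak g^{(1)}=0$ at every point. Together with $R(W,W)=0$ and its conjugate, this gives $DR=0$.

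The connection $D$ is complete, since it has the same geodesics as $\nabla$. We now use the Ambrose–Singer theorem in the following form [KNo, Ch. VI, §7]. On a simply connected manifold with a complete connection satisfying $DT=DR=0$, every parallel transport map is the differential of a global affine transformation. These transformations act transitively and preserve the parallel tensors $g$ and $J$. So $M$ is homogeneous.

**Case 3: $\psi$ does not split and $\mathfrak g^{(1)}\ne0$.** By Propositions 4 and 5, $M$ is six-dimensional or is the twistor space of a positive quaternionic Kähler manifold. ∎
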